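\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cin}{\chi_{\rm in}}
\newcommand{\cex}{\chi_{\rm ex}}

\begin{document}

\title[2D nonlinear thermoelasticity]{Global small solutions of 2D nonlinear thermoelasticity without viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
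We study the Cauchy problem for the quasilinear equations of isotropic thermoelasticity in the plane. Heat conduction damps only the pressure waves, while the shear waves decay at the non-integrable rate $t^{-1/2}$. We prove that small data give global smooth solutions whenever the shear modulus is, to first order, a function of the pressure alone. No null condition is imposed on the pressure waves, and Hookean materials are included. For every isotropic material with non-zero thermal expansion, data of size $\ep$ give a lifespan of at least $\exp(c\ep^{-2})$, and our condition is necessary and sufficient for the shear waves to stay close to linear waves for all time. The proof recovers a partial dissipation along the shear cone and treats a nonlinear correction of the dilatation as a linear unknown.
\end{abstract}

\maketitle

\section{Introduction}

Thermoelasticity describes solids which conduct heat and have no viscosity. For a homogeneous body of unit density filling the plane, the equations in material coordinates are
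\begin{equation}\label{sys}
\begin{cases}
u_{tt}=\nabla\cdot\partial_F\psi(F,\Theta), & (t,x)\in\R^+\times\R^2,\\
\Theta\,\eta_t=\nabla\cdot\big(\mathcal K(F,\Theta)\nabla\Theta\big), & \eta=-\partial_\Theta\psi(F,\Theta),\\
(u,u_t,\theta)|_{t=0}=(u_0,u_1,\theta_0).
\end{cases}
\end{equation}
The unknowns are the displacement $u$ and the temperature $\Theta=\bar\Theta+\theta$, with $\bar\Theta>0$ a constant. The deformation gradient is $F=I+\nabla u$, $\psi$ is the free energy and $\eta$ is the entropy. The conductivity $\mathcal K$ is a smooth symmetric matrix, and $\mathcal K(I,\bar\Theta)$ is a positive multiple of $I$.

A frame indifferent and isotropic free energy depends on $F$ only through the trace and determinant of $F^\top F$. We therefore write, with $\Phi$ smooth,
\[
\psi=\Phi(s,J,\Theta),\qquad J=\det F,\qquad s=\tfrac12|F|^2-J .
\]
Here $s\ge0$ measures shear, $\Phi_s$ is the shear modulus, and $-\Phi_J$ is the pressure. At the rest state $(s,J,\Theta)=(0,1,\bar\Theta)$ we assume
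\begin{equation}\label{phys}
\Phi_s>0,\qquad \Phi_{JJ}>0,\qquad \Phi_{\Theta\Theta}<0,\qquad \Phi_{J\Theta}\ne0 .
\end{equation}
That is, the shear modulus, bulk modulus and specific heat are positive, and the thermal expansion is not zero. We choose units so that $\Phi_s=-\Phi_{\Theta\Theta}=1$ at rest.

In one dimension, heat conduction keeps small solutions smooth, as shown by Slemrod \cite{Sl} and, on the line, by Hrusa and Tarabek \cite{HT}. Large solutions may break down \cite{DH}. In higher dimensions the shear waves are not damped, and one has to use their dispersion. In $\R^3$, Racke \cite{Ra} obtained global small solutions for essentially cubic nonlinearities, and Ponce and Racke \cite{PR} admitted quadratic terms other than the purely elastic ones. Very recently, Xu and Zhou \cite{XZ} continued this line of work and obtained global solutions under a null condition. Other global results exclude shear waves by symmetry \cite{JMR}, or concern a simplified model on the torus in which the shear waves are exactly linear \cite{BC}. See \cite{JR} for a general account.

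Dispersion is weaker in the plane. Even cubic terms are critical there, and two null conditions enter the theory of scalar wave equations \cite{Al}. For incompressible elastic bodies, which carry no pressure waves, Lei, Sideris and Zhou \cite{LSZ} proved almost global existence. Lei \cite{Le} and Wang \cite{Wa} proved global existence in the Hookean case. The planar result closest to ours is that of Hu and Zhao \cite{HZ} on compressible elastodynamics with bulk viscosity and no shear viscosity. To our knowledge, neither global nor almost global existence was known for the planar quasilinear problem \eqref{sys}.

Our structural condition is that, at the rest state,
\begin{equation}\label{null}
\Phi_{JJ}\Phi_{s\Theta}=\Phi_{sJ}\Phi_{J\Theta},\qquad \Phi_{JJ}\Phi_{ss}=\Phi_{sJ}^2 .
\end{equation}
It says that the differential of the shear modulus is a multiple of that of the pressure. Let $\QQ=\nabla\Delta^{-1}\nabla\cdot$, $\PP=I-\QQ$, $\partial=(\partial_t,\nabla)$, $\Box=\partial_t^2-\Delta$ and $\jb{a}=(1+|a|^2)^{1/2}$. We consider Schwartz data with
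\begin{equation}\label{data}
\sum_{|a|\le41}\|\jb{x}^{42}\nabla^a(u_0,u_1,\theta_0)\|_{L^2}\le\ep .
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{phys}, \eqref{null} and \eqref{data}. If $\ep$ is small enough, then \eqref{sys} has a unique global smooth solution, and
\begin{equation}\label{decay}
\begin{split}
\|(\partial u,\theta)\|_{H^{24}}+\jb{t}^{1/2}\|\partial\PP u\|_{L^\infty}&\lesssim\ep,\\
\jb{t}^{0.49}\|(\partial\QQ u,\theta)\|_{L^2}+\jb{t}^{0.99}\|(\partial\QQ u,\theta)\|_{L^\infty}&\lesssim\ep .
\end{split}
\end{equation}
The shear part $\PP u$ converges in the energy norm to a free wave as $t\to\infty$. If $w^0$ is the free wave with data $(\PP u_0,\PP u_1)$, then
\begin{equation}\label{close}
\sup_{t\ge0}\|\partial(\PP u-w^0)(t)\|_{L^2}\lesssim\ep^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{phys}, and suppose that \eqref{null} fails.

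{\rm(i)} There is $c_0>0$ such that, under \eqref{data} with $\ep$ small, the solution exists and satisfies \eqref{decay} for $0\le t\le\exp(c_0\ep^{-2})$.

{\rm(ii)} Let $\varphi\neq0$ be any divergence free solution of $\Box\varphi=0$ with $C_c^\infty$ data, and take $(u_0,u_1,\theta_0)=\ep(\varphi(0),\varphi_t(0),0)$. There are $\tau_0,c>0$ such that, for all small $\ep$, the solution exists up to $T_\ep=\exp(\tau_0\ep^{-2})$ and
\[
\|\partial(\PP u-\ep\varphi)(T_\ep)\|_{L^2}\ge c\ep .
\]
\end{theorem}

\begin{remark}
Thus \eqref{null} is necessary and sufficient for small data global existence together with \eqref{close}. It involves no third derivative of $\Phi$, so the pressure waves may be genuinely nonlinear. When \eqref{null} fails, we do not decide whether singularities eventually form. The number of derivatives is not optimized.
\end{remark}

Our starting point is Zhu's treatment of the Oldroyd-B model without damping \cite{Zhu}. There, only a projection of the stress is dissipated. This dissipation is recovered in a second step of the energy estimate and combined with time weights, and the nonlinear Hookean stress is handled by making it an unknown. Here, with $b=\Phi_{JJ}$ and $\gamma=-\Phi_{J\Theta}$ at rest, the linearized system is
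\[
\Box u=\nabla(b\,\nabla\cdot u-\gamma\theta),\qquad \theta_t+\gamma\nabla\cdot u_t=\kappa\Delta\theta ,
\]
and only $V=(\partial\QQ u,\theta)$ is dissipated. By isotropy, each cubic term in the energy identity contains a component of $V$. Two difficulties remain.

First, the dissipation controls $\nabla V$, whereas the energy identity contains $V$ itself, multiplied by a shear wave concentrated near $|x|=t$. The damped modes of low frequency travel at speeds different from $1$, and we use this to control $V$ along that cone (Proposition \ref{cone}).

Second, the shear waves force $V$ through terms which decay only like $t^{-1/2}$ in $L^2$. We add a multiple of the shear energy density to $\nabla\cdot u$ and regard the sum as a linear unknown. Under \eqref{null} it solves the same damped system with better forcing (Lemma \ref{lem3}). This may also be viewed as a normal form in the sense of \cite{Sh}.

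We also use Kawashima's compensating functionals \cite{Ka}, the weighted estimate of Klainerman and Sideris \cite{KS}, and the commutation of scaling with diffusion as in \cite{Ke,CLLM}.

\section{Application to Hookean materials}

A compressible Hookean material has the free energy
\begin{equation}\label{hooke}
\psi=\frac\mu2|F|^2+\phi(J,\Theta),\qquad\mu>0 .
\end{equation}
Then $\Phi=\mu s+\mu J+\phi$. The shear modulus is constant, so \eqref{null} holds.

\begin{corollary}
Let $\psi$ be given by \eqref{hooke}, with $\phi_{JJ}>0$, $\phi_{\Theta\Theta}<0$ and $\phi_{J\Theta}\neq0$ at $(1,\bar\Theta)$. Then all sufficiently small data \eqref{data} give global smooth solutions of \eqref{sys}.
\end{corollary}

For example, take $\phi=-R\Theta\log J-c_v\Theta\log\Theta$ and $\mathcal K=\kappa_0JF^{-1}F^{-\top}$ with positive constants. In spatial coordinates, with $\varrho=1/J$ and $D_t=\partial_t+v\cdot\nabla$, this is the inviscid system
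\[
\begin{cases}
\varrho D_tv+\nabla(R\varrho\Theta)=\mu\nabla\cdot(\varrho FF^\top),\qquad D_tF=\nabla v\,F,\\
c_v\varrho D_t\Theta+R\varrho\Theta\,\nabla\cdot v=\kappa_0\Delta\Theta ,
\end{cases}
\]
with $F$ the gradient of a deformation.

\begin{remark}
Condition \eqref{null} also holds for $\Phi=\mu s+\phi(J+ks,\Theta)$ with any constant $k$, and it survives all perturbations of third order in $(s,J-1,\theta)$. If $\mu$ in \eqref{hooke} depends on $\Theta$ and $\mu'(\bar\Theta)\ne0$, then \eqref{null} fails. Under \eqref{phys}, such a material falls under Theorem \ref{thm2}.
\end{remark}

\section{Energy estimate}

\subsection{Preliminary}
Put $G=\nabla u$, $v=u_t$, $d=\nabla\cdot u$, $w=\PP u$ and
\[
U=(G,v,\theta),\quad X=(G,\theta),\quad W=\partial w,\quad V=(\partial\QQ u,\theta),\quad \varpi=(d,\theta).
\]
Then $s=\frac12|G|^2-\det G$ and $j:=J-1=d+\det G$. Let $Y=(j,\theta,s)$. Adding a linear combination of $1$, $j$, $\theta$ and $\det G$ to $\psi$ does not change \eqref{sys}. Hence we may assume that $\psi=\psi(X)=\frac12|G|^2+H(Y)$, where
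\[
H=\tfrac b2j^2-\gamma j\theta-\tfrac12\theta^2+(\mu_1j+\mu_2\theta)s+\tfrac{\mu_3}2s^2+O(|Y|^3),\qquad b>0,\quad\gamma\ne0 .
\]
With $p=-H_j$, $m=H_s$ and $K=\mathcal K/\Theta=\kappa I+O(|X|)$, the system reads
\begin{equation}\label{sys2}
\begin{aligned}
\Box u&=-\nabla p+\nabla\cdot M,&\qquad M&=-p\operatorname{cof}G+m\,\partial_Gs,\\
\eta_t&=\nabla\cdot(K\nabla\theta)+h,& h&=\Theta^{-1}K\nabla\theta\cdot\nabla\theta .
\end{aligned}
\end{equation}
In particular $\Box w=\PP\nabla\cdot M$. Up to smooth remainders of order $|Y|^2$,
\begin{equation}\label{const}
\begin{gathered}
-p=bj-\gamma\theta+\mu_1s,\qquad m=-\frac{\mu_1}bp+m_1\theta+m_2s,\\
\eta=\theta+\gamma j-\mu_2s=\Big(1+\frac{\gamma^2}b\Big)\theta-\frac\gamma bp-m_1s,
\end{gathered}
\end{equation}
where $m_1=\mu_2+\gamma\mu_1/b$ and $m_2=\mu_3-\mu_1^2/b$. Condition \eqref{null} means $m_1=m_2=0$.

Since $H=O(|G|^4)$ when $d=\theta=0$, the symmetric trilinear form $\psi'''(0)$ vanishes on that subspace. Thus, with $\varpi_i=(\operatorname{tr}G_i,\theta_i)$,
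\begin{equation}\label{cubic}
|\psi'''(0)[X_1,X_2,X_3]|\lesssim|\varpi_1||X_2||X_3|+|X_1||\varpi_2||X_3|+|X_1||X_2||\varpi_3| .
\end{equation}

As $\psi_{GG}(0)>0>\psi_{\theta\theta}(0)$, the equations for $U$ form a symmetric hyperbolic-parabolic system. By the local theory \cite{Ka}, there is a unique local solution $U\in C_tH^3$, which continues as long as $\|U\|_{H^3}$ stays bounded and $\|U\|_{L^\infty}$ stays small. The usual energy estimates propagate derivatives and polynomial weights. So $(u,\theta)$ is smooth in time with values in the Schwartz class, which justifies the computations below.

We fix
\[
N=40,\quad L=22,\quad \nu=\tfrac9{20},\quad\delta=10^{-3},\qquad r=|x|,\quad \omega=x/r,\quad q=r-t,\quad\Lambda=|\nabla| .
\]
Let $\cin$ and $\cex$ be the indicator functions of $\{r<\jb t/2\}$ and $\{r\ge\jb t/2\}$. The letter $\RR$ stands for any polynomial in the Riesz transforms.

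Let $S=t\partial_t+x\cdot\nabla$, and let $\Omega=x_1\partial_2-x_2\partial_1$ act on vectors and matrices as a Lie derivative. Set
\[
Z^\alpha=\partial_1^{\alpha_1}\partial_2^{\alpha_2}\Omega^{\alpha_3}(\ep_*S)^{\alpha_4},\qquad f^\alpha=Z^\alpha f,
\]
and define $Z_\pm^\alpha$ by replacing $S$ with $S\pm1$. These operators commute with $\PP$ and $\QQ$. If $D$ is $\partial_t$, the gradient, the divergence or $\Lambda$, then $Z_+^\alpha D=DZ^\alpha$ and $Z^\alpha D=DZ_-^\alpha$. Moreover $Z_-^\alpha=\sum_{|\beta|\le|\alpha|}\mathsf T_{\alpha\beta}Z^\beta$ with $\mathsf T=I+O(\ep_*)$. We fix the constant $\ep_*>0$ so that $\|\mathsf T-I\|\le\frac12$ on $|\alpha|\le N$.

We write $\|\cdot\|$ for the $L^2(\R^2)$ norm, and
\[
|f|_n=\sum_{|\alpha|\le n}|f^\alpha|,\qquad \|f\|_n=\big\||f|_n\big\| .
\]
Weights and indicator functions always stand outside the derivatives, so that $\|\jb q^\nu f\|_n=\|\jb q^\nu|f|_n\|$. If a smooth function $B$ vanishes to order $k\geq1$ at $0$ and $|U|_{[n/2]}$ is small, then $|B(U)|_n\lesssim|U|_{[n/2]}^{k-1}|U|_n$. We use this without comment.

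Let $\ell(t)=\jb t^\delta$ if \eqref{null} holds, and $\ell(t)=1$ otherwise. In both cases $m_i\ell=m_i$. Define
\[
\Xi(t)=\sup_x\big(\cex|\varpi|_{L-1}+|\nabla\varpi|_{L-1}+|\nabla\cdot v|_{L-1}\big)
\]
and the time-weighted quantities
\begin{align*}
\E_0(T)&=\sup_{t\le T}\ \ell(t)^{-2}\Big(\|U(t)\|_N^2+\int_0^t\|\nabla\theta\|_N^2\,dt'\Big),\\
\E_1(T)&=\sup_{t\le T}\sup_x\ \jb t\jb q^{2\nu}\big(|W|_L+|V|_L\big)^2,\qquad
\E_2(T)=\sup_{t\le T}\ \jb t^2\,\Xi(t)^2 .
\end{align*}

We need three linear propositions. The first collects variants of known inequalities, and \eqref{KS} is due to \cite{KS}.

\begin{proposition}
Uniformly in $t\ge0$,
\begin{align}
\|\jb q^{-\nu}f\|&\lesssim\|f\|^{1-\nu}\|\nabla f\|^\nu,\label{S0}\\
r|f|^2&\lesssim\textstyle\sum_{a\le1}\|\Omega^af\|\,\|\nabla\Omega^af\|,\label{S1}\\
|f|&\lesssim\jb t^{-1}\|f\|+\jb t^\delta\|\nabla f\|_{H^1},\label{S2}\\
|f|&\lesssim\jb{t+r}^{-\frac12}\jb q^{-\frac12+\delta}\big(\|f\|_2+\|\jb q\nabla f\|_1\big),\label{S3}\\
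\|\jb q\nabla\partial f\|_n&\lesssim\|\partial f\|_{n+1}+t\|\Box f\|_n .\label{KS}
\end{align}
\end{proposition}

\begin{proof}
It suffices to consider scalar $f$. Integration along rays gives $\int_{|x|=r}|f|^2\le2\|f\|\|\nabla f\|$. Splitting at $|q|=\|f\|/\|\nabla f\|$ yields \eqref{S0}, and the Sobolev inequality on the circle yields \eqref{S1}. For \eqref{S2}, split $\int|\hat f|$ at $|\xi|=\jb t^{-1}$ and $|\xi|=1$.

The same integration along rays gives
\[
r\jb q\int_{S^1}|f(r\omega)|^2d\omega\lesssim\|f\|^2+\|f\|\|\jb q\nabla f\| .
\]
Applied to $f$ and $\Omega f$, this proves \eqref{S3} for $r\ge\jb t/2$. For $r<\jb t/2$, apply \eqref{S2} to $f$ cut off to $r\le\frac34\jb t$, where $\jb q\approx\jb t$.

For \eqref{KS}, put $a=t\nabla f_t+x\Delta f$ and $a_0=t\Delta f+x\cdot\nabla f_t$. Then
\[
a_i=S\partial_if-\textstyle\sum_k(x_k\partial_i-x_i\partial_k)\partial_kf=O(|\partial f|_1),
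\]
and
\begin{equation}\label{ids}
a_0=Sf_t-t\Box f,\quad(t^2-r^2)\Delta f=ta_0-x\cdot a,\quad(t^2-r^2)\partial_rf_t=t\,\omega\cdot a-ra_0 .
\end{equation}
Also $(t+r)\omega^\perp\cdot\nabla f_t=\omega^\perp\cdot a+\Omega f_t$. Hence $\jb q(|\Delta f|+|\nabla f_t|)\lesssim|\partial f|_1+t|\Box f|$. The div-curl identity for $\jb q\nabla f$ gives the case $n=0$. Apply it to $Z_-^\alpha f$ to conclude.
\end{proof}

The damped part of the solution is governed by
\[
\LL=\Lambda\mathsf A-\Lambda^2\mathsf B,\qquad
\mathsf A=\begin{pmatrix}0&c_1&0\\-c_1&0&\gamma\\0&-\gamma&0\end{pmatrix},\qquad
\mathsf B=\operatorname{diag}(0,0,\kappa\mathsf T),\qquad c_1=\sqrt{1+b}.
\]
It acts on $\z=(z_1,z_2,z_3)$, where each $z_i$ is a family indexed by $|\alpha|\le n$, for some $n\le N$. If a single triple ($n=0$, $\mathsf T=1$) solves $\z_t=\LL\z+f$, then the family $(Z^\alpha\z)_{|\alpha|\le n}$ solves the same equation with forcing $(Z_+^\alpha f)_{|\alpha|\le n}$. In this way $\mathsf T$ accounts for all commutators with the diffusion.

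\begin{proposition}\label{lin}
If $\z_t=\Lambda\mathsf A\z+\mathcal G$, then
\begin{equation}\label{cross}
\int_0^t\|\nabla\z\|_{H^{-1}}^2dt'\lesssim\|\z(0)\|^2+\|\z(t)\|^2+\int_0^t\big(\|\nabla z_3\|_{H^{-1}}^2+\|\mathcal G\|_{H^{-1}}^2\big)dt' .
\end{equation}
For $\tau\ge0$ we have $|e^{\tau\LL(\xi)}|\lesssim e^{-c\tau|\xi|^2/\jb\xi^2}$. For $a=0,1,2$ and every $t'\ge0$,
\begin{align}
\|\Lambda^ae^{\tau\LL}f\|&\lesssim\min\big\{\jb\tau^{-\frac a2}\|f\|_{H^2},\ \jb\tau^{-\frac{1+a}2}\|f\|_{L^1\cap H^2}\big\},\label{L1}\\
\|\Lambda\RR e^{\tau\LL}f\|_{L^\infty}&\lesssim\min\big\{\jb\tau^{-1}\|f\|_{H^3},\ \jb\tau^{-\frac32}\|f\|_{L^1\cap H^3}\big\},\label{L2}\\
\|\Lambda^2\RR e^{\tau\LL}f\|_{L^\infty}&\lesssim\jb\tau^{-\frac76}\|(1-\Delta)^3f\|_{L^3},\label{L3}\\
\|\Lambda^2\RR e^{\tau\LL}f\|_{L^\infty}&\lesssim\jb\tau^{-1-\frac\nu2}\|\jb{r-t'}^{1-2\delta}(1-\Delta)^3f\|_{L^\infty}.\label{L4}
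\end{align}
\end{proposition}

\begin{proof}
Let $\lambda=|\xi|$ and
\[
\mathcal C=\frac\lambda{\jb\lambda^2}\operatorname{Re}\Big(\frac2\gamma\hat z_3\cdot\overline{\hat z_2}+\frac1{c_1}\hat z_2\cdot\overline{\hat z_1}\Big).
\]
The terms of $\partial_t\mathcal C$ containing neither $\hat z_3$ nor $\hat{\mathcal G}$ add up to $-\lambda^2\jb\lambda^{-2}(|\hat z_1|^2+|\hat z_2|^2)$. By Young's inequality,
\[
\partial_t\mathcal C+\frac{\lambda^2}{2\jb\lambda^2}|\hat\z|^2\le\frac C{\jb\lambda^2}\big(\lambda^2|\hat z_3|^2+|\hat{\mathcal G}|^2\big),
\]
which gives \eqref{cross}. If $\mathcal G=-\Lambda^2\mathsf B\z$, the right side is $O(\lambda^2|\hat z_3|^2)$, while $\partial_t|\hat\z|^2\le-\kappa\lambda^2|\hat z_3|^2$. Adding a small multiple of $\mathcal C$ to $|\hat\z|^2$ proves the bound on the symbol. Then \eqref{L1} and \eqref{L2} follow by integration in $\xi$.

By Duhamel's formula, $|\nabla_\xi e^{\tau\LL}|\lesssim\tau\jb\xi e^{-c\tau|\xi|^2/\jb\xi^2}$. Let $k$ be the kernel of $\Lambda^2(1-\Delta)^{-3}\RR e^{\tau\LL}$, and let $\varrho(x)=\jb{x/\jb\tau}$. Plancherel's theorem gives
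\[
\|\varrho k\|\lesssim\jb\tau^{-3/2},\qquad\|\nabla(\varrho k)\|\lesssim\jb\tau^{-2}.
\]
Thus $\|k\|_{L^{3/2}}\le\|\varrho k\|\|\varrho^{-1}\|_{L^6}\lesssim\jb\tau^{-7/6}$, which is \eqref{L3}.

The integral of $\varrho^{-2}$ over any circle is $O(\jb\tau)$, and $\jb\cdot^{\nu-1+2\delta}\in L^2(\R)$. With $q'=|x'|-t'$, the Cauchy--Schwarz inequality and \eqref{S0} therefore give
\[
\int\frac{|k(x-x')|}{\jb{q'}^{1-2\delta}}dx'\lesssim\jb\tau^{\frac12}\big\|\jb{q'}^{-\nu}(\varrho k)(x-x')\big\|_{L^2_{x'}}\lesssim\jb\tau^{-1-\frac\nu2}.
\]
This proves \eqref{L4}.
\end{proof}

At frequency $\lambda$, inequality \eqref{S0} gains a factor $\lambda^\nu$. On average in time, solutions gain more.

\begin{proposition}\label{cone}
Let $0<\lambda\le1$ and $\z_t=\LL\z+f_1+f_2$ on $[0,T]$, where all functions have spatial frequencies in $\lambda/2\le|\xi|\le2\lambda$. Then, uniformly in $T$ and $\lambda$,
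\[
\|\jb q^{-\nu}\z\|_{L^2_tL^2_x}\lesssim\lambda^{\frac{5\nu}4}\mathcal B,\qquad
\mathcal B=\lambda^{-1}\|\z(0)\|+\lambda^{-2}\|f_1\|_{L^2_tL^2_x}+\lambda^{-1}\|f_2\|_{L^1_tL^2_x}.
\]
\end{proposition}

\begin{proof}
Let $T_1=\lambda^{-3/2}$ and $I_n=[nT_1,(n+1)T_1]$. Let $n_0$ be a large constant.

\medskip\noindent\textbf{First Step.} We claim that, for $n\ge n_0$, $1\le R\le T_1$ and $f$ with frequencies as above,
\begin{equation}\label{strip}
\int_{I_n}\|1_{|q|\le R}\,e^{t\Lambda\mathsf A}f\|^2dt\lesssim R(\lambda T_1)^{\frac12}\|f\|^2=R\lambda^{\frac54}T_1\|f\|^2 .
\end{equation}
The skew-symmetric matrix $\mathsf A$ has eigenvalues $0$ and $\pm ic_2$, where $c_2=(c_1^2+\gamma^2)^{1/2}>1$. For the eigenvalue $0$, Fubini's theorem gives the bound $2R\|f\|^2$.

For the others we use $TT^*$. If $\chi\in C_c^\infty(0,\infty)$ and $\tau=|t-t'|$, the kernel of $\chi(\Lambda/\lambda)e^{\pm ic_2(t-t')\Lambda}$ obeys the standard stationary phase bound
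\[
|k(x)|\lesssim\lambda^2\jb{\lambda\tau}^{-\frac12}\jb{\lambda(|x|-c_2\tau)}^{-2}.
\]
Fix $1<c'<c''<c_2$. Let $t,t'\in I_n$ with $\tau\ge2R/(c'-1)$, and let $|x|=r$, $|x'|=r'$ with $|r-t|,|r'-t'|\le R$. Then $r\approx r'\gtrsim n_0\tau$ and $|r-r'|\le c'\tau$. If $\phi\in[-\pi,\pi]$ is the angle between $x$ and $x'$, the distance $l=|x-x'|$ satisfies
\[
l^2=(r-r')^2+4rr'\sin^2(\phi/2).
\]
Where $l\notin[c''\tau,2c_2\tau]$, we have $|l-c_2\tau|\gtrsim l\gtrsim r'|\phi|$. Where $l\in[c''\tau,2c_2\tau]$, we have $r'|\phi|\approx\tau$. There $|\phi|\le1$ if $n_0$ is large, and $|\partial_\phi l|=rr'|\sin\phi|/l\approx r'$. Both parts give
\[
\int_{|x'|=r'}|k(x-x')|\lesssim\lambda\jb{\lambda\tau}^{-\frac12}.
\]
The same holds with $x$ and $x'$ interchanged. By Schur's test, the operator between the two annuli has norm $O(R\lambda\jb{\lambda\tau}^{-1/2})$. For $\tau\lesssim R$ its norm is $O(1)$. Integrating these bounds over $\tau\le T_1$ proves \eqref{strip}.

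The left side of \eqref{strip} is also at most $T_1\|f\|^2$ for every $R$. Summing over dyadic $R$, we get
\begin{equation}\label{strip2}
\int_{I_n}\|\jb q^{-\nu}e^{t\Lambda\mathsf A}f\|^2dt\lesssim\lambda^{\frac{5\nu}2}T_1\|f\|^2,\qquad n\ge n_0 .
\end{equation}

\medskip\noindent\textbf{Second Step.} Proposition \ref{lin} gives $\|\z\|_{L^2L^2}+\lambda^{-1}\|\z\|_{L^\infty L^2}\lesssim\mathcal B$. By \eqref{S0}, the times $t\le n_0T_1$ contribute $O(\lambda^{2\nu+1/2}\mathcal B^2)$ to $\|\jb q^{-\nu}\z\|_{L^2L^2}^2$, which suffices.

Let $\mathcal G=-\Lambda^2\mathsf B\z+f_1+f_2$, and intersect all intervals with $[0,T]$. Since $e^{t\Lambda\mathsf A}$ is unitary,
\[
T_1\|\z(nT_1)\|^2\lesssim\|\z\|_{L^2(I_{n-1};L^2)}^2+T_1\|\mathcal G\|_{L^1(I_{n-1};L^2)}^2 .
\]
Use Duhamel's formula on each $I_n$, $n\ge n_0$, together with \eqref{strip2} and Minkowski's inequality. The remaining times contribute at most a constant times
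\[
\lambda^{\frac{5\nu}2}\Big(\|\z\|_{L^2L^2}^2+T_1\sum_n\|\mathcal G\|_{L^1(I_n;L^2)}^2\Big).
\]
The second term in the bracket is bounded by a constant times
\[
T_1^2\big(\lambda^4\|\z\|_{L^2L^2}^2+\|f_1\|_{L^2L^2}^2\big)+T_1\|f_2\|_{L^1L^2}^2\lesssim\mathcal B^2,
\]
because $T_1\le\lambda^{-2}$.
\end{proof}

\subsection{\textit{A priori} estimate}
Throughout this subsection, $\ep\le\ep_1\le\zeta\ll1$, $0\le t\le T$, and we assume
\begin{equation}\label{boot}
\E_0(T)+\E_1(T)+\E_2(T)\le\ep_1^2,\qquad \ep_1^2\int_0^t\frac{\ell(t')^2}{\jb{t'}}dt'\le\zeta^2\ell(t)^2 .
\end{equation}
Implicit constants do not depend on $\ep$, $\ep_1$, $\zeta$ or $T$. Since $S=x\cdot\nabla$ at $t=0$, \eqref{data} shows that $|U|_N$ and $|u|_N$ are initially $O(\ep)$ in $L^1\cap L^2$.

We begin with the partial dissipation, which holds without loss of derivatives.

\begin{lemma}\label{lem1}
Let $\D=\|\jb q^{-\nu}V\|_N+\|\nabla V\|_{N-1}+\|\nabla\theta\|_N$. Then $\int_0^t\D^2dt'\lesssim\ep_1^2\ell^2$, and
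\begin{equation}\label{Vrough}
\|\jb q^{-\nu}V\|_{N-1}+\|\nabla V\|_{N-2}\lesssim\ep_1\ell\jb t^{-\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\D_0=\|\nabla\theta\|_N+\ep_1\jb t^{-1/2}\|U\|_N$. By \eqref{boot}, $\int_0^t\D_0^2\lesssim\ep_1^2\ell^2$. Let $\vartheta=\eta-\gamma d$ and
\[
B_1=\psi_G-G-(bd-\gamma\vartheta)I,\qquad B_2=\theta-\vartheta,\qquad B_3=(K-\kappa I)\nabla\theta .
\]
These terms are at least quadratic, so $|B_i|_N\lesssim|U|_L(|U|_N+|\nabla\theta|_N)$ and $\|\jb q^\nu B_i\|_N\lesssim\D_0$. Also
\begin{equation}\label{hN}
|h|_N\lesssim|\nabla\theta|_{N/2}\big(|\nabla\theta|_N+|U|_L|U|_N\big).
\end{equation}
The triple $\z=(c_1d,\Lambda^{-1}\nabla\cdot v,\vartheta)$ solves
\begin{equation}\label{zeq}
\z_t=\Lambda\mathsf A\z+\big(0,\ \Lambda^{-1}\nabla\cdot\nabla\cdot B_1,\ \kappa\Delta\theta+\nabla\cdot B_3+h\big),
\end{equation}
and the components of $V^\alpha$ are sums of terms $\RR z_i^\alpha$ and $B_2^\alpha$.

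\medskip\noindent\textbf{First Step.} Apply $Z_+^\alpha$, $|\alpha|\le N$, to \eqref{zeq}. The forcing and $\nabla\vartheta^\alpha$ are $O(\D_0)$ in $H^{-1}$. Hence \eqref{cross} gives
\[
\int_0^t\|\nabla\z^\alpha\|_{H^{-1}}^2dt'\lesssim\ep_1^2\ell^2 .
\]
This controls $\|\nabla V\|_{N-1}$, and also the part of $\z^\alpha$ with frequencies $|\xi|\gtrsim1$.

\medskip\noindent\textbf{Second Step.} Write $\Delta\theta=\Delta\vartheta+\Delta B_2$, and let $P_\lambda$ be the Littlewood--Paley projection to a dyadic frequency $\lambda\le1$. The family $(P_\lambda\RR\z^\alpha)_{|\alpha|\le N}$ solves the equation of Proposition \ref{cone}, with $f_1$ coming from the $B_i$ and $f_2$ from $h$. Its initial value is $O(\lambda\ep)$ in $L^2$.

Each $B_i$ carries at least one derivative, so the dual of \eqref{S0} gives $\|f_1\|\lesssim\lambda^{1+\nu}\D_0$. By the bound on $\E_2$,
\[
\||\nabla\theta|_{N/2}\|_{L^4}\lesssim\big(\ep_1\jb t^{-1}\D_0\big)^{1/2}.
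\]
Bernstein's inequality from $L^{4/3}$ to $L^2$ and \eqref{hN} now give
\[
\|f_2\|_{L^1L^2}\lesssim\lambda^{\frac12}\ep_1^{\frac12}\int_0^t\jb{t'}^{-\frac12}\D_0^{\frac32}dt'\lesssim\lambda^{\frac12}\ep_1^2\sum_{i\ge0}2^{(-\frac14+\frac{3\delta}2)i}\lesssim\lambda^{\frac12}\ep_1^2 .
\]
Since $5\nu/4=9/16$ and $9\nu/4-1=1/80$, Proposition \ref{cone} yields
\[
\|\jb q^{-\nu}P_\lambda\RR\z^\alpha\|_{L^2(0,t;L^2)}\lesssim\lambda^{\frac9{16}}\ep+\lambda^{\frac1{80}}\ep_1\ell+\lambda^{\frac1{16}}\ep_1^2 .
\]
Summing in $\lambda$ completes the bound for $\D$.

Finally, $\frac d{dt}\big(t\int g\,dx\big)=\int(S+3)g\,dx$ and $Sq=q$. Take $g=\jb q^{-2\nu}|V^\alpha|^2$ with $|\alpha|\le N-1$, or $g=|\nabla V^\alpha|^2$ with $|\alpha|\le N-2$. Then $t\int g\,dx\lesssim\int_0^t\D^2dt'$. This gives \eqref{Vrough} for $t\ge1$, and for $t\le1$ it follows from \eqref{boot}.
\end{proof}

Next we obtain preliminary decay for almost all derivatives.

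\begin{lemma}\label{lem2}
We have
\begin{gather}
\|\cin\nabla W\|_{N-1}+\|\cin\nabla U\|_{N-2}\lesssim\ep_1\ell\jb t^{-\frac12},\label{int}\\
\jb t\|\Box w\|_{N-2}\lesssim\ep_1^2\ell,\qquad\|\jb q\nabla W\|_{N-2}\lesssim\ep_1\ell,\label{boxrough}\\
|W|_{N-3}\lesssim\ep_1\ell\jb{t+r}^{-\frac12}\jb q^{-\frac12+\delta},\qquad|w|_{N-2}\lesssim\ep_1\jb t^{2\delta},\label{Wpt}\\
|V|_{N-3}\lesssim\ep_1\jb t^{-\frac12+2\delta},\qquad\cex\jb q^{-\nu}|V|_{N-3}\lesssim\ep_1\ell\jb t^{-1}.\label{Vpt}
\end{gather}
\end{lemma}

\begin{proof}
As $M$ is at least quadratic, $\|\Box w\|_{N-1}\lesssim\ep_1^2\ell\jb t^{-1/2}$. With \eqref{KS} and \eqref{Vrough}, this gives \eqref{int}.

The quadratic part of $M$ is bilinear in $\varpi$ and $G$. Hence
\[
|\nabla M|_{N-2}\lesssim|V|_{N-1}|U|_L+\big(\Xi+|U|_L^2\big)|U|_{N-1}+\cin|V|_L|\nabla U|_{N-2}.
\]
By \eqref{boot}, \eqref{Vrough} and \eqref{int}, each term is $O(\ep_1^2\ell\jb t^{-1})$ in $L^2$. Another use of \eqref{KS} proves \eqref{boxrough}, and \eqref{S3} gives the bound on $W$.

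Integration in time gives $\|w\|_N\lesssim\ep_1\ell\jb t$, so \eqref{S2} gives the bound on $w$. Finally, \eqref{Vpt} follows from \eqref{Vrough}, by applying \eqref{S2} to $V^\alpha$ and \eqref{S1} to $\jb q^{-\nu}V^\alpha$.
\end{proof}

We now change unknowns to improve the decay of the damped part.

\begin{lemma}\label{lem3}
Let $\ep_2=\ep+\ep_1^2$. Then
\begin{gather}
\jb t^{\frac12}\|V\|_{N-10}+\jb t|V|_{N-12}\lesssim\ep_2\jb t^{5\delta},\label{Vgood}\\
\Xi\lesssim\ep_2\jb t^{-\frac{11}{10}}+\ep_1^2\jb t^{-1},\label{Xi}\\
\|\nabla(M-m_2s\,\partial_Gs)\|_{L+2}\lesssim\ep_1^2\jb t^{-\frac{21}{20}}+|m_1|\ep_1^3\jb t^{-1},\label{Mgood}\\
\|\Box w\|_{L+2}\lesssim\ep_1^2\jb t^{-\frac{21}{20}}+(|m_1|+|m_2|)\ep_1^3\jb t^{-1}.\label{boxgood}
\end{gather}
\end{lemma}

\begin{proof}
We say that $f$ is of type I, and $g$ of type II, if
\begin{gather*}
\|f\|_{N-4}\lesssim\ep_1^2\jb t^{-1+3\delta},\qquad|f|_{N-4}\lesssim\ep_1^2\jb t^{-\frac75},\\
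\||g|_{N-4}\|_{L^1}+\jb t^{\frac12}\|g\|_{N-4}\lesssim\ep_1^2\jb t^{-1+3\delta}.
\end{gather*}
By interpolation, a term of type I satisfies $\||f|_{N-4}\|_{L^3}\lesssim\ep_1^2\jb t^{-11/10}$.

\medskip\noindent\textbf{First Step: the error terms.} For a product of components of $V$ and of $(W,V)$, the quantity $|\cdot|_{N-3}$ is bounded by
\[
C|V|_{N-3}\big(|W|_{N-3}+|V|_L\big)\lesssim\ep_1\ell\jb t^{-\frac12}\jb q^{-\nu}|V|_{N-3}.
\]
For a term at least cubic in $U$ it is bounded by $C\ep_1^2\jb t^{-1}|U|_{N-3}$. By \eqref{Vrough}, \eqref{Wpt} and \eqref{Vpt}, these terms and their gradients are of type I. In particular $M$ is of type I, and the same bounds apply to $B_3$.

Let $\bar\partial=(\partial_t+\partial_r,\,\omega^\perp\cdot\nabla)$. Since $r(\partial_t+\partial_r)=S+q\partial_t$, \eqref{Wpt} gives
\[
\cex|\bar\partial Z_-^\alpha w|+\cin|\partial Z_-^\alpha w|\lesssim\ep_1\jb t^{-1+2\delta},\qquad|\alpha|\le N-3 .
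\]
The null forms $f_tg_t-\nabla f\cdot\nabla g$ and $\{f,g\}=\partial_1f\partial_2g-\partial_2f\partial_1g$ are $O(|\bar\partial f||\partial g|+|\partial f||\bar\partial g|)$, and the Leibniz rule for $Z^\alpha$ preserves them. Thus $|w_t|^2-|\nabla w|^2$, $\det\nabla w$ and their gradients are of type I.

Define the shear energy and momentum densities
\[
e=\tfrac14(|w_t|^2+|\nabla w|^2),\qquad\Pi_i=\tfrac12w_t\cdot\partial_iw .
\]
We have just shown that $s-e$, $j-d$, the remainders in \eqref{const}, and their gradients are of type I. Direct computation gives
\begin{equation}\label{eeq}
e_t=\nabla\cdot\Pi+\tfrac12w_t\cdot\Box w,\qquad\partial_t\Pi_i=\partial_ie+\mathcal Q_i+\tfrac12\partial_iw\cdot\Box w,
\end{equation}
where $\mathcal Q=\frac12\sum_k(\{w_k,\partial_2w_k\},-\{w_k,\partial_1w_k\})$. The products $\partial w\cdot\Box w$ are of type II by \eqref{boxrough} and \eqref{Wpt}. So is $h$, by \eqref{Vrough} and the bound on $\E_2$, since $|h|_{N-4}\lesssim|\nabla\theta|_{N/2}|\nabla\theta|_{N-4}$.

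To treat $\mathcal Q$, let $\chi$ be a smooth function of $r/\jb t$, equal to $0$ for $r\le\jb t/4$ and to $1$ for $r\ge\jb t/2$. For the scalar functions $f=w_k$ and $g=\partial_iw_k$,
\[
\{f,g\}=-\nabla\cdot\Big(\frac{\chi\omega}r\,g\,\Omega f\Big)+\frac gr\part_r(\chi\Omega f)+\frac\chi r\partial_rf\,\Omega g+(1-\chi)\{f,g\}.
\]
The field under the divergence is of type I by \eqref{Wpt}. For the other three terms, $|\cdot|_{N-4}$ is bounded by a constant times
\[
\jb t^{-2}\cin|w|_{N-3}|W|_{N-3}+\jb t^{-1}|W|_{N-3}\big(|W|_{N-3}+\jb q|\nabla W|_{N-4}\big).
\]
They are of type II by Lemma \ref{lem2}.

\medskip\noindent\textbf{Second Step: the new unknowns.} Let
\[
k_1=\frac{\mu_1-\gamma\mu_2}{b+\gamma^2},\qquad k_2=\mu_2+\gamma k_1=\frac{b\,m_1}{b+\gamma^2},
\]
so that $bk_1+\gamma k_2=\mu_1$. Set
\[
\rho=d+k_1e,\qquad y=\Lambda^{-1}\nabla\cdot(v+k_1\Pi),\qquad\sigma=\eta-\gamma\rho .
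\]
By \eqref{const},
\begin{equation}\label{ptheta}
\theta=\sigma+k_2e+f_\theta,\qquad-p=b\rho-\gamma\sigma+f_p,
\end{equation}
where $f_\theta$, $f_p$ and their gradients are of type I. From \eqref{sys2} and \eqref{eeq},
\begin{align*}
\rho_t&=\Lambda y+\tfrac{k_1}2w_t\cdot\Box w,\\
y_t&=-\Lambda(\rho-p)+\Lambda^{-1}\nabla\cdot\big(\nabla\cdot M+k_1\mathcal Q+\tfrac{k_1}2(\nabla w)^\top\Box w\big),\\
\sigma_t&=-\gamma\rho_t+\kappa\Delta\theta+\nabla\cdot B_3+h .
\end{align*}
Hence $\tilde\z=(c_1\rho,y,\sigma)$ solves
\[
\tilde\z_t=\LL\tilde\z+\textstyle\sum\Lambda\RR f+\sum\RR g+(0,0,\kappa k_2\Delta e),
\]
with finitely many $f$ of type I and $g$ of type II. The operators $Z_+^\alpha$ preserve this form. The initial values of $\tilde\z^\alpha$ are sums of terms $\RR g_0$, with $g_0=O(\ep)$ in $L^1\cap L^2$.

Write $\tilde\z=\z'+\z''$, where $\z''$ is the Duhamel integral of the last term. By \eqref{L1},
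\[
\|\Lambda^a\z'\|_{N-10}\lesssim\ep\jb t^{-\frac{1+a}2}+\ep_1^2\int_0^t\jb{t-t'}^{-\frac{1+a}2}\jb{t'}^{-1+3\delta}dt'\lesssim\ep_2\jb t^{-\frac{1+a}2+4\delta}
\]
for $a=0,1$. Then \eqref{S2} and \eqref{S1} give
\begin{equation}\label{z1}
|\RR\z'|_{N-11}\lesssim\ep_2\jb t^{-1+5\delta},\qquad\cex|\RR\z'|_{N-11}\lesssim\ep_2\jb t^{-\frac54+4\delta}.
\end{equation}
Using \eqref{L2} for the data and for $g$, and \eqref{L3} for $f$, we also obtain
\begin{equation}\label{z2}
|\Lambda\RR\z'|_{N-10}\lesssim\ep_2\jb t^{-\frac32+4\delta}+\ep_1^2\int_0^t\jb{t-t'}^{-\frac76}\jb{t'}^{-\frac{11}{10}}dt'\lesssim\ep_2\jb t^{-\frac{11}{10}}.
\end{equation}
By \eqref{Wpt},
\begin{equation}\label{ebd}
|(e,\Pi)|_{N-3}\lesssim\ep_1^2\ell^2\jb t^{-1}\jb q^{-1+2\delta},\qquad\|(e,\Pi)\|_{N-3}\lesssim\ep_1^2\ell^2\jb t^{-\frac12}.
\end{equation}
Since $k_2\ell^2=k_2$, estimates \eqref{L4} and \eqref{L1} yield
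\begin{equation}\label{z3}
|\RR\z''|_{N-9}\lesssim|m_1|\ep_1^2\jb t^{-1},\qquad\|\z''\|_{N-9}\lesssim\ep_1^2\jb t^{-\frac12+\delta}.
\end{equation}

\medskip\noindent\textbf{Third Step: conclusion.} The components of $V$ are sums of terms $\RR\tilde z_i$, $\RR e$, $\RR\Pi_i$ and $f_\theta$. Thus \eqref{Vgood} follows from the bounds above. For $\RR e$ and $\RR\Pi_i$ we use $\|\RR f\|_{L^\infty}\lesssim\|f\|_{W^{1,1/\delta}}$ and interpolate in \eqref{ebd}.

The relations $d=\rho-k_1e$, $\nabla\cdot v=\Lambda y-k_1\nabla\cdot\Pi$ and \eqref{ptheta} involve $e$ and $\Pi$ only locally. Also $|(e,\Pi)|_L\lesssim\ep_1^2\jb t^{-1}$ by \eqref{boot}. So \eqref{z1}, \eqref{z2} and \eqref{z3} give \eqref{Xi}.

Finally, $M-m_2s\,\partial_Gs$ is a linear combination of products $\pi G_{ik}$, where $\pi=p$ or $\pi=m-m_2s$. By \eqref{const}, \eqref{ptheta} and \eqref{z1}--\eqref{z3}, both choices satisfy
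\[
\cex|\pi|_{L+2}+|\nabla\pi|_{L+2}\lesssim\ep_1\jb t^{-\frac{11}{10}}+|m_1|\ep_1^2\jb t^{-1},\qquad|\pi|_{L+2}\lesssim\ep_1\jb t^{-1+5\delta}.
\]
We use \eqref{int} for the product $\cin\pi\nabla G$, and $\|G\|_N\le\ep_1\ell$ for the others. This proves \eqref{Mgood}. As $s\,\partial_Gs$ is cubic and $m_2\ell=m_2$, \eqref{boxgood} follows.
\end{proof}

We can now bound the three quantities in \eqref{boot}.

\begin{lemma}\label{lem4}
We have $\E_0(T)+\E_1(T)+\E_2(T)\lesssim\ep^2+\zeta\ep_1^2$.
\end{lemma}

\begin{proof}
\textbf{First Step: $\E_1$ and $\E_2$.} The bound on $\E_2$ is contained in \eqref{Xi}. By \eqref{Vgood} and \eqref{S1}, $|V|_L\lesssim\ep_2\jb t^{-1/2}\jb{t+r}^{-\nu}$. The energy inequality for $\Box$, together with \eqref{KS}, \eqref{boxgood} and \eqref{boot}, gives
\begin{equation}\label{Wlow}
\|W\|_{L+2}+\|\jb q\nabla W\|_{L+1}\lesssim\ep+\zeta\ep_1 .
\end{equation}
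Now \eqref{S3} yields the bound on $\E_1$.

\medskip\noindent\textbf{Second Step: $\E_0$.} For $|\alpha|\le N$,
\[
G^\alpha_t=\nabla v^\alpha,\qquad v^\alpha_t=\nabla\cdot Z^\alpha\psi_G,\qquad\eta^\alpha_t=\nabla\cdot Z^\alpha(K\nabla\theta)+Z_+^\alpha h .
\]
Write $Z^\alpha\psi'(X)=\psi''(X)X^\alpha+R_\alpha$, and let $R_\alpha^G$ be the $G$-component of $R_\alpha$. The chain rule applies to the Lie derivative $\Omega$, because $\psi$ is invariant under conjugation of $G$ by rotations. Hence the quadratic part of $R_\alpha$ is a linear combination of
\[
\psi'''(0)[X^\beta,X^{\beta'},\,\cdot\,],\qquad\beta+\beta'=\alpha,
\]
and no factor in $R_\alpha$ carries more than $N-1$ vector fields. Let
\[
E=\sum_{|\alpha|\le N}\int\Big(\tfrac12|v^\alpha|^2+\tfrac12\psi_{GG}[G^\alpha,G^\alpha]-\tfrac12\psi_{\theta\theta}|\theta^\alpha|^2+R^G_\alpha:G^\alpha\Big)dx\approx\|U\|_N^2 .
\]
Multiply the three equations by $Z^\alpha\psi_G$, $v^\alpha$ and $\theta^\alpha$, and integrate. The terms $\theta^\alpha\psi_{G\theta}:G_t^\alpha$ cancel, and we find $E'=N_1+N_2$, where
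\begin{align*}
N_1&=\sum_\alpha\int\big(-\nabla\theta^\alpha\cdot Z^\alpha(K\nabla\theta)+\theta^\alpha Z_+^\alpha h\big)dx,\\
N_2&=\sum_\alpha\int\big(\tfrac12\psi'''(X)[X_t,X^\alpha,X^\alpha]+\partial_tR_\alpha\cdot X^\alpha\big)dx .
\end{align*}
From $\|\mathsf T-I\|\le\frac12$, the bound on $B_3$, and \eqref{hN},
\[
N_1\le-c\|\nabla\theta\|_N^2+C\ep_1^2\jb t^{-1}\|U\|_N^2 .
\]

To estimate $N_2$, solve the entropy equation for $\theta_t$ and recall that $d_t=\nabla\cdot v$. This gives
\[
|\varpi_t|_n\lesssim|\nabla\cdot v|_n+|\nabla\theta|_{n+1}+|U|_L|U|_{n+1},\qquad n\le N-1 .
\]
In particular $|X_t|_{N/2}\lesssim|U|_L$, $|\varpi_t|_{N/2}\lesssim\Xi+|U|_L^2$ and $|X_t|_{N-1}\lesssim|U|_N+|\nabla\theta|_N$. So the terms of degree at least four in $N_2$ have integrands $O(|U|_L^2(|U|_N+|\nabla\theta|_N)|U|_N)$.

The cubic terms are $\psi'''(0)[X_t^\beta,X^{\beta'},X^\alpha]$, with $|\beta|+|\beta'|\le N$ and $|\beta|\le N-1$. We apply \eqref{cubic}. If $|\beta|\le N/2$, they are bounded by a constant times
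\[
(\Xi+|U|_L^2)|U|_N^2+|U|_L|V|_N|U|_N .
\]
If $|\beta'|\le N/2$, they are bounded by a constant times
\[
|U|_L\big(|\varpi_t|_{N-1}+|V|_N\big)|U|_N+|\varpi|_{N/2}|\nabla v|_{N-1}|U|_N .
\]
In the last product we use $\Xi$ where $r\ge\jb t/2$. Elsewhere we write $v=w_t+\QQ v$ and use $|\varpi|_{N/2}\lesssim\ep_1\jb t^{-1/2-\nu}$ and \eqref{int}. Altogether,
\[
E'+c\|\nabla\theta\|_N^2\lesssim\big(\Xi+\ep_1^2\jb t^{-1}\big)\|U\|_N^2+\ep_1\jb t^{-\frac12}\D\|U\|_N+\ep_1^3\ell^2\jb t^{-1-\nu}.
\]
By \eqref{Xi}, Lemma \ref{lem1}, \eqref{boot} and the Cauchy--Schwarz inequality, the integral of the right side over $[0,t]$ is $O(\zeta\ep_1^2\ell(t)^2)$. This proves the bound on $\E_0$.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm1} and Theorem \ref{thm2}{\rm(i)}]
The function $\E=\E_0+\E_1+\E_2$ is continuous, and $\E(0)\le C_1\ep^2$ by \eqref{data}, \eqref{S1} and Sobolev embedding. By Lemma \ref{lem4}, after enlarging $C_1\ge1$, \eqref{boot} implies
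\[
\E(T)\le C_1(\ep^2+\zeta\ep_1^2).
\]
Fix $\zeta\le1/(4C_1)$ small, and put $\ep_1^2=4C_1\ep^2$. Then $\E(T)\le\ep_1^2$ improves to $\E(T)\le\ep_1^2/2$, as long as the second condition in \eqref{boot} holds.

For small $\ep$, that condition holds for all $t$ when $\ell=\jb t^\delta$. When $\ell=1$, it holds for $t\le\exp(c_0\ep^{-2})$ with $c_0$ small. By continuity and the continuation criterion, the solution exists on these intervals. The bounds \eqref{decay} follow from the bound on $\E_1$, \eqref{Vgood} and \eqref{Wlow}.

Under \eqref{null}, estimate \eqref{boxgood} gives $\int_0^\infty\|\Box w\|\,dt\lesssim\ep^2$. By Duhamel's formula, this implies scattering and \eqref{close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}{\rm(ii)}]
Constants may now depend on $\varphi$, but not on $\tau_0$ or $\ep$. We choose first $\tau_0$ small and then $\ep$ small. The estimates of Section 3 hold on $[0,T_\ep]$ with $\ell=1$ and $\ep_1\approx\ep$. By \eqref{boxgood} and \eqref{Vgood},
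\begin{equation}\label{approx}
\begin{split}
\|W-\ep\partial\varphi\|_{H^1}&\lesssim\ep^2+\ep^3\log(2+t),\\
\|\partial u-\ep\partial\varphi\|_{H^1}&\lesssim\ep\big(\tau_0+\jb t^{-\frac14}\big).
\end{split}
\end{equation}

We use the radiation field of $\varphi$, see \cite[Section 6.2]{Ho}. One has $|\partial^k\varphi|\lesssim\jb t^{-1/2}$, and for bounded $q$ and $t\to\infty$,
\[
\nabla\varphi=r^{-\frac12}a(q,\omega)\otimes\omega+O(r^{-\frac32}),\qquad\nabla\varphi_t=-r^{-\frac12}\partial_qa\otimes\omega+O(r^{-\frac32}).
\]
Here $a$ is smooth, and $\|a\|_{L^2(\R\times S^1)}^2$ is a positive multiple of the energy of $\varphi$. Hence $\partial_q|a|^2\not\equiv0$. Since $s(a\otimes\omega)=\frac12|a|^2$, there is $R$ such that $s_\varphi=s(\nabla\varphi)$ satisfies
\begin{equation}\label{lower}
\|\partial_ts_\varphi\|_{L^2(|q|\le R)}\gtrsim t^{-\frac12}\qquad\text{for large }t .
\end{equation}

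\medskip\noindent\textbf{Case $m_1\ne0$.} We show that the shear wave loses energy. Let $\ep^{-10}\le t\le T_\ep$. On $|q|\le R+1$, \eqref{Xi} gives $|Y|_3\lesssim\ep^2t^{-1}$. There the identities \eqref{ids}, applied to the components of $u$, give $|\Box u|\lesssim t^{-1}|U|_1$. So $|\nabla p|\lesssim\ep t^{-3/2}$ by \eqref{sys2}.

In the same region $|f_t|\lesssim|\nabla f|+t^{-1}|f|_1$ for every $f$, and $|\eta_t|\lesssim|\nabla\theta|+|\nabla^2\theta|$. Differentiating the last formula for $\eta$ in \eqref{const}, we find
\[
|m_1s_t|\lesssim|\nabla\theta|+|\nabla^2\theta|+\ep t^{-\frac32}.
\]
Take $L^2$ norms over $|q|\le R$. On the left use \eqref{approx} and \eqref{lower}. On the right interpolate $\nabla^2\theta$ between $\nabla\theta$ and $\nabla^3\theta=O(\ep^2t^{-1})$. For every $0<\varsigma\le1$,
\[
\ep^2t^{-\frac12}\lesssim\varsigma^{-1}\|\nabla\theta\|+\varsigma\ep^2t^{-\frac12}+\ep t^{-1}.
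\]
A small fixed $\varsigma$ gives $\|\nabla\theta\|^2\gtrsim\ep^4t^{-1}$.

The energy $\mathcal A=\int(\frac12|v|^2+\psi+\theta\eta)\,dx$ satisfies
\[
\mathcal A'=\int\theta\eta_t\,dx=-\int\frac{\bar\Theta}\Theta K\nabla\theta\cdot\nabla\theta\,dx .
\]
For $t\ge\ep^{-10}$, \eqref{Vgood} shows that $\mathcal A=\frac12\|W\|^2+O(\ep^3)$. Integrate from $\ep^{-10}$ to $T_\ep$, and use \eqref{approx} at $t=\ep^{-10}$. We obtain
\[
\|W(T_\ep)\|^2\le\ep^2\|\partial\varphi\|^2-c\tau_0\ep^2+C\ep^3 .
\]
Since $\|\partial\varphi\|$ is constant in time, the assertion follows.

\medskip\noindent\textbf{Case $m_1=0$, $m_2\ne0$.} In the spirit of \cite{Gl}, we pair $w$ with the free wave $\varphi_t$. Let $\mathcal I=\int W\cdot\partial\varphi_t\,dx$. Since $\int\partial\varphi\cdot\partial\varphi_t\,dx=0$, we have $\mathcal I(0)=0$ and $|\mathcal I|\lesssim\|W-\ep\partial\varphi\|$. By \eqref{Mgood} and \eqref{approx},
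\begin{align*}
\mathcal I'=\int\Box w\cdot\varphi_{tt}\,dx
&=-m_2\ep^3\int s_\varphi\,(\partial_Gs)(\nabla\varphi):\nabla\varphi_{tt}\,dx\\
&\quad+O\big(\ep^2\jb t^{-\frac{21}{20}}+\tau_0\ep^3\jb t^{-1}\big).
\end{align*}
As $s$ is a non-negative quadratic form in $G$,
\begin{align*}
-s_\varphi\,(\partial_Gs)(\nabla\varphi):\nabla\varphi_{tt}
&=(\partial_ts_\varphi)^2+2s_\varphi\,s(\nabla\varphi_t)-\tfrac12\partial_t^2(s_\varphi^2)\\
&\ge(\partial_ts_\varphi)^2-\tfrac12\partial_t^2(s_\varphi^2).
\end{align*}
The last term contributes $O(1)$ after integration in $x$ and $t$. By \eqref{lower},
\[
|\mathcal I(T_\ep)|\ge c|m_2|\tau_0\ep-C\tau_0^2\ep-C\ep^2 .
\]
Our choice of $\tau_0$ and $\ep$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001), 597--618.

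\bibitem{BC} P. M. Bies, T. Cie\'slak, M. Fuest, J. Lankeit, B. Muha and S. Trifunovi\'c, Existence, uniqueness, and long-time asymptotic behavior of regular solutions in multidimensional thermoelasticity, arXiv:2507.20794.

\bibitem{CLLM} Y. Cai, Z. Lei, F. Lin and N. Masmoudi, Vanishing viscosity limit for incompressible viscoelasticity in two dimensions, Comm. Pure Appl. Math. 72 (2019), 2063--2120.

\bibitem{DH} C. M. Dafermos and L. Hsiao, Development of singularities in solutions of the equations of nonlinear thermoelasticity, Quart. Appl. Math. 44 (1986), 463--474.

\bibitem{Gl} R. T. Glassey, On the asymptotic behavior of nonlinear wave equations, Trans. Amer. Math. Soc. 182 (1973), 187--200.

\bibitem{Ho} L. H\"ormander, Lectures on Nonlinear Hyperbolic Differential Equations, Springer, 1997.

\bibitem{HT} W. J. Hrusa and M. A. Tarabek, On smooth solutions of the Cauchy problem in one-dimensional nonlinear thermoelasticity, Quart. Appl. Math. 47 (1989), 631--644.

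\bibitem{HZ} X. Hu and W. Zhao, Global existence of compressible dissipative elastodynamics systems with zero shear viscosity in two dimensions, Arch. Ration. Mech. Anal. 235 (2020), 1177--1243.

\bibitem{JMR} S. Jiang, J. E. Mu\~noz Rivera and R. Racke, Asymptotic stability and global existence in thermoelasticity with symmetry, Quart. Appl. Math. 56 (1998), 259--275.

\bibitem{JR} S. Jiang and R. Racke, Evolution Equations in Thermoelasticity, Chapman \& Hall/CRC, 2000.

\bibitem{Ka} S. Kawashima, Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics, Doctoral thesis, Kyoto University, 1984.

\bibitem{Ke} P. Kessenich, Global existence with small initial data for three-dimensional incompressible isotropic viscoelastic materials, arXiv:0903.2824.

\bibitem{KS} S. Klainerman and T. C. Sideris, On almost global existence for nonrelativistic wave equations in 3D, Comm. Pure Appl. Math. 49 (1996), 307--321.

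\bibitem{Le} Z. Lei, Global well-posedness of incompressible elastodynamics in two dimensions, Comm. Pure Appl. Math. 69 (2016), 2072--2106.

\bibitem{LSZ} Z. Lei, T. C. Sideris and Y. Zhou, Almost global existence for 2-D incompressible isotropic elastodynamics, Trans. Amer. Math. Soc. 367 (2015), 8175--8197.

\bibitem{PR} G. Ponce and R. Racke, Global existence of small solutions to the initial value problem for nonlinear thermoelasticity, J. Differential Equations 87 (1990), 70--83.

\bibitem{Ra} R. Racke, On the Cauchy problem in nonlinear 3-d thermoelasticity, Math. Z. 203 (1990), 649--682.

\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{Sl} M. Slemrod, Global existence, uniqueness, and asymptotic stability of classical smooth solutions in one-dimensional non-linear thermoelasticity, Arch. Ration. Mech. Anal. 76 (1981), 97--133.

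\bibitem{Wa} X. Wang, Global existence for the 2D incompressible isotropic elastodynamics for small initial data, Ann. Henri Poincar\'e 18 (2017), 1213--1267.

\bibitem{XZ} Y. Xu and Y. Zhou, The global solutions to nonlinear thermoelastic systems under a null condition, arXiv:2611.27629.

\bibitem{Zhu} Y. Zhu, Global small solutions of 3D incompressible Oldroyd-B model without damping mechanism, J. Funct. Anal. 274 (2018), 2039--2060.

\end{thebibliography}

\end{document}
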